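\documentclass[onecolumn,draftcls]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\kl}[2]{D\left(#1 \,\middle\|\, #2\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Binomial Channel: A Short Proof of the Support-Size Lower Bound via Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the number of mass points of a capacity-achieving input of the binomial channel with $n$ trials. Favano, Baniasadi, Zieder, Barletta, and Dytso bounded this number from below in terms of the gap between the capacity $C(n)$ and the rate of the $\mathrm{Beta}(1/2,1/2)$ input, and deduced growth of order at least $\sqrt{n\log\log n}$. We give a short, self-contained proof of their theorem, with a better constant.

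The main step shows that a binomial mixture with $K\le n/8$ components is at total variation distance at least $\frac12\rme^{-32K^2/n}$ from the beta-binomial distribution. It follows from the binomial theorem and the triangle inequality for the trace norm. Since Pinsker's inequality controls total variation directly, no structural property of the optimal input is needed.

We also show by elementary means that the capacity and the rate of the beta input both lie between $\log s_n$ and $\log(s_n+2)$, where $s_n=\sqrt{n\pi/(2\rme)}$. This raises the explicit support-size bound to order $\sqrt{n\log n}$.
\end{abstract}

\section{Introduction}

The binomial channel with $n\ge1$ trials maps an input $X\in[0,1]$ to an output $Y\in\{0,\ldots,n\}$ according to
\begin{equation}
P_{Y|X}(y|x)=\binom{n}{y}x^y(1-x)^{n-y},
\end{equation}
where $0^0=1$. Its capacity is
\begin{equation}
C(n)=\max_{P_X:\,X\in[0,1]}I(X;Y).
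\end{equation}
We write $P_{X^\star}$ for a capacity-achieving input distribution (CAID) and $P_{Y^\star}$ for its output. The reference input is $X_r\sim\mathrm{Beta}(1/2,1/2)$, its output is $Y_r$, and its rate falls short of capacity by
\begin{equation}
\Gap(n)=C(n)-I(X_r;Y_r).
\end{equation}

The main theorem of Favano \emph{et al.}~\cite[Thm.~8]{Favano} states that, for every $n\ge1$,
\begin{equation}\label{eq:target}
|\supp(P_{X^\star})|\ge\max\left\{2,\,\rme^{C(n)},\,B(n)\right\},
\end{equation}
where
\begin{align}
B(n)&=\frac18\min\left\{\sqrt{n\log^+\left(\frac{1}{4\zeta_\star\Gap(n)}\right)},\,n\right\}\label{eq:B}\\
&\ge\frac18\min\left\{\sqrt{n\log^+\left(\frac{\log\frac{n\pi}{2\rme}}{3268}\right)},\,n\right\},\qquad n\ge444.\label{eq:B_explicit}
\end{align}
Here $\zeta_\star\approx46.6$ is the value of $\frac{(t-1)^2}{t-1-\log t}$ at $t=\rme^{8/25}\sqrt{6\rme/\pi}\,(\frac{5\pi}{2}+6)\approx43.47$.

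This paper has two aims. The first is a simpler proof of all of \eqref{eq:target}--\eqref{eq:B_explicit}. The second is to record what that proof gives in addition: $\zeta_\star$ can be replaced by $1$, and the order $\sqrt{n\log\log n}$ in \eqref{eq:B_explicit} by $\sqrt{n\log n}$.

\subsection{Outline and Contributions}

Sec.~\ref{sec:lit} describes earlier work, and Sec.~\ref{sec:prelim} collects a few facts about the reference input. The proof then has three parts.

Sec.~\ref{sec:approx} shows that a binomial mixture with few components is far from $P_{Y_r}$ in total variation. This is the main new step. The moment matrix of the input, minus the identity, is written as an average of rank-one matrices, and trace norms are compared.

Sec.~\ref{sec:capacity} shows that $\Gap(n)=O(n^{-1/2})$. This part is needed only for the explicit estimates such as \eqref{eq:B_explicit}, and not for \eqref{eq:target}.

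Sec.~\ref{sec:support} shows that the squared total variation distance between $P_{Y^\star}$ and $P_{Y_r}$ is at most $\Gap(n)$, and derives the support-size bound. Sec.~\ref{sec:conclusion} concludes.

No result of \cite{Favano} is assumed. Apart from textbook properties of mutual information, the trace norm, and the gamma function, we quote only Pinsker's inequality and Stirling's formula.

\subsection{Notation}

We use natural logarithms, with $0\log0=0$, $\log^+t=\max\{0,\log t\}$, and $1/0=\infty$. Throughout,
\begin{equation}
s_n=\sqrt{\frac{n\pi}{2\rme}}.
\end{equation}
Relative entropy is denoted by $\kl{P}{Q}$, and total variation distance by $\TV(P,Q)=\frac12\sum_y|P(y)-Q(y)|$. Pinsker's inequality states that $\kl{P}{Q}\ge2\,\TV(P,Q)^2$. For every input $P_X$ and every positive pmf $Q$ on the output alphabet,
\begin{equation}\label{eq:golden}
\bbE\left[\kl{P_{Y|X}(\cdot|X)}{Q}\right]=I(X;Y)+\kl{P_Y}{Q}.
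\end{equation}

The trace norm $\|\sfA\|_*$ of a matrix is the sum of its singular values. For a Hermitian matrix it is the sum of the absolute values of the eigenvalues. For a rank-one matrix, $\|ab^\top\|_*=\|a\|\,\|b\|$, where $\|\cdot\|$ is the Euclidean norm.

\section{Literature Review}\label{sec:lit}

\subsection{Support of the Capacity-Achieving Distribution}

Zieder \emph{et al.}~\cite{Zieder} showed that the CAID is unique and discrete, and that its support size lies between orders $\sqrt n$ and $n/2$. The order $\sqrt{n\log\log n}$ was obtained in \cite{Baniasadi} and \cite{Favano}, by the same argument. A heuristic of Abbott and Machta~\cite{Abbott} predicts order $n^{2/3}$. For the Gaussian channel with amplitude constraint $A$, the corresponding lower bound of order $A^{4/3}$ was recently proved in \cite{Firdaus}.

\subsection{Best Approximation with Finite Mixtures}

Ma, Wu, and Yang~\cite{Ma} bounded the approximation error of finite Gaussian mixtures from below by using the low rank of a trigonometric moment matrix. Wang, Barletta, and Dytso~\cite{Wang} turned this into a support-size bound for the Gaussian channel. Their plan is to show that the optimal output is close to a reference output, while no mixture with few components is. We take both the plan and the low-rank observation from these works, as do \cite{Baniasadi,Favano}.

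In \cite{Wang,Baniasadi,Favano}, the approximation bound is stated for the $\chi^2$-divergence and proved with Parseval's identity and the Frobenius norm. The capacity gap, however, controls a relative entropy, and passing to $\chi^2$ requires a bounded likelihood ratio. For the binomial channel, that bound takes considerable work. It uses the Karush--Kuhn--Tucker (KKT) conditions, the presence of $0$ and $1$ in the support, a partition of $[0,1]$ with a mass bound for each cell, and Darboux-sum estimates. The conversion to $\chi^2$ is then the source of the factor $\zeta_\star$. Working with the trace norm and total variation removes all of these steps. It also removes the construction of orthogonal polynomials for $P_{Y_r}$.

\subsection{Capacity Bounds}

The expansion $C(n)=\log s_n+o(1)$ is due to Xie and Barron~\cite{Xie}, who corrected the Jeffreys mixture near the boundary. Their result is the source of the estimate $\Gap(n)=O(1/\log n)$ in \cite{Favano}. We instead apply a boundary correction to Shtarkov's normalized maximum-likelihood distribution~\cite{Shtarkov}. The uncorrected distribution gives $C(n)\le\log(2+\sqrt{n\pi/2})$~\cite[Cor.~1]{Favano}, which is asymptotically too large by $1/2$. To recover this $1/2$, we use a harmonic-number identity of the kind behind the digamma distributions of Cheraghchi~\cite{Cheraghchi}; see also \cite{CheraghchiRibeiro}.

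\section{Preliminaries}\label{sec:prelim}

\subsection{The Beta-Binomial Distribution}

Let $\Phi$ be uniform on $(-\pi,\pi]$, so that $\cos^2(\Phi/2)$ has the law of $X_r$. The beta integral gives
\begin{equation}\label{eq:PYr}
P_{Y_r}(y)=q_y\,q_{n-y},\qquad q_m=4^{-m}\binom{2m}{m},
\end{equation}
and the law of $X_r$ given $Y_r=y$ is $\mathrm{Beta}(y+\frac12,n-y+\frac12)$. The following estimates for the maximum likelihood $M_n(y)=P_{Y|X}(y\,|\,y/n)$ are standard in universal coding. The second one also appears in \cite{Favano}.

\begin{prop}\label{prop:stirling}
For every $n\ge1$ and $y\in\{0,\ldots,n\}$,
\begin{equation}
\frac{M_n(y)}{P_{Y_r}(y)}\ge\sqrt{\frac{n\pi}{2}}
\qquad\text{and}\qquad
\sum_{0<y'<n}M_n(y')\le\sqrt{\frac{n\pi}{2}}.
\end{equation}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:stirling}.
\end{IEEEproof}

\subsection{The Binomial Channel on the Circle}

Define
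\begin{equation}
b_y(\theta)=P_{Y|X}\big(y\,|\cos^2(\theta/2)\big),
\qquad
\lambda_k=\frac{(n!)^2}{(n+k)!\,(n-k)!},\quad|k|\le n.
\end{equation}
The numbers $\lambda_k$ are even in $k$ and decrease with $|k|$. They are the known eigenvalues of the beta-binomial Gibbs sampler~\cite{Diaconis}. The next lemma is a form of that classical diagonalization, which for $X_r$ reduces to the binomial theorem.

\begin{lemma}\label{lem:kernel}
For all real $\theta$ and $\phi$,
\begin{equation}\label{eq:kernel}
\sum_{y=0}^n\frac{b_y(\theta)\,b_y(\phi)}{P_{Y_r}(y)}=\sum_{|k|\le n}\lambda_k\cos(k\theta)\,\rme^{-\rmi k\phi}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\kappa=4^n/\binom{2n}{n}$. By \eqref{eq:PYr}, we have $\binom{n}{y}^2/P_{Y_r}(y)=\kappa\binom{2n}{2y}$. The left side of \eqref{eq:kernel} is therefore
\begin{equation}
\kappa\sum_{y=0}^n\binom{2n}{2y}\left(\cos\tfrac\theta2\cos\tfrac\phi2\right)^{2y}\left(\sin\tfrac\theta2\sin\tfrac\phi2\right)^{2n-2y}
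=\frac\kappa2\left(\cos^{2n}\tfrac{\phi-\theta}{2}+\cos^{2n}\tfrac{\phi+\theta}{2}\right).
\end{equation}
It remains to insert the expansion $\kappa\cos^{2n}(t/2)=\sum_{|k|\le n}\lambda_k\rme^{-\rmi kt}$ of the de la Vall\'ee Poussin kernel, which is the binomial theorem for $(\rme^{\rmi t/2}+\rme^{-\rmi t/2})^{2n}$.
\end{IEEEproof}

We need two more properties of $\lambda_k$. First, for $0\le d\le n/2$,
\begin{equation}\label{eq:lambda_bound}
\frac{1}{\lambda_d}=\prod_{j=1}^d\left(1+\frac{d}{n-d+j}\right)\le\rme^{2d^2/n}.
\end{equation}
Second, let $R=G_1/G_2$, where $G_1$ and $G_2$ are independent with density $t^n\rme^{-t}/n!$ on $(0,\infty)$. Since $\bbE[G_1^k]=(n+k)!/n!$ for $k\ge-n$,
\begin{equation}\label{eq:R}
\bbE[R^k]=\frac{1}{\lambda_k},\qquad|k|\le n.
\end{equation}

\section{On Approximation by Finite Binomial Mixtures in Total Variation}\label{sec:approx}

By Lemma~\ref{lem:kernel}, the channel damps the $k$-th trigonometric moment of the input by the factor $\lambda_k$. By \eqref{eq:R}, evaluating at a random radius $R$ undoes the damping. This leads to the following bound.

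\begin{theorem}\label{thm:approx}
Let $P_X$ have $K$ mass points in $[0,1]$, and let $P_Y$ be its output distribution. For every integer $L$ with $2K<L\le n+1$,
\begin{equation}\label{eq:approx}
\TV(P_Y,P_{Y_r})\ge\left(1-\frac{2K}{L}\right)\lambda_{L-1}.
\end{equation}
In particular, if $K\le n/8$, then
\begin{equation}\label{eq:approx_explicit}
\TV(P_Y,P_{Y_r})\ge\frac12\,\rme^{-32K^2/n}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\Theta=\pm\arccos(2X-1)$, with an independent fair sign. Then $X=\cos^2(\Theta/2)$, and $\Theta$ takes at most $2K$ values. Put $\epsilon_k=\bbE[\rme^{\rmi k\Theta}]=\bbE[\cos(k\Theta)]$ and $v(z)=(1,z,\ldots,z^{L-1})^\top$, and consider the Hermitian matrix
\begin{equation}
\sfT=[\epsilon_{j-l}]_{j,l=0}^{L-1}=\bbE\left[v(\rme^{\rmi\Theta})\,v(\rme^{-\rmi\Theta})^\top\right].
\end{equation}
It has rank at most $2K$ and unit diagonal. Hence $\sfT-\sfI$, where $\sfI$ is the identity matrix, has the eigenvalue $-1$ with multiplicity at least $L-2K$ and has trace zero. Consequently,
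\begin{equation}\label{eq:trace_lower}
\|\sfT-\sfI\|_*\ge2(L-2K).
\end{equation}

To bound the same norm from above, define
\begin{equation}
h(\phi)=\sum_{y=0}^n\big(P_Y(y)-P_{Y_r}(y)\big)\frac{b_y(\phi)}{P_{Y_r}(y)}.
\end{equation}
Since $b_y\ge0$ and $\bbE[b_y(\Phi)]=P_{Y_r}(y)$, we have
\begin{equation}\label{eq:h_norm}
\bbE\big[|h(\Phi)|\big]\le2\,\TV(P_Y,P_{Y_r}).
\end{equation}
Since $P_Y(y)=\bbE[b_y(\Theta)]$ and $\sum_yb_y(\phi)=1$, Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:h_fourier}
h(\phi)=\sum_{0<|k|\le n}\lambda_k\epsilon_k\,\rme^{-\rmi k\phi}.
\end{equation}
Now let $Z=R\,\rme^{\rmi\Phi}$, with $R$ independent of $\Phi$. By \eqref{eq:R} and \eqref{eq:h_fourier}, the expectation $\bbE[h(\Phi)Z^k]$ equals $\epsilon_k$ for $0<|k|\le n$ and vanishes for $k=0$. As $L-1\le n$, this says, entry by entry, that
\begin{equation}\label{eq:rank_one}
\sfT-\sfI=\bbE\left[h(\Phi)\,v(Z)\,v(1/Z)^\top\right].
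\end{equation}
Therefore,
\begin{align}
\|\sfT-\sfI\|_*
&\le\bbE\big[|h(\Phi)|\,\|v(Z)\|\,\|v(1/Z)\|\big]\label{eq:triangle}\\
&=\bbE\big[|h(\Phi)|\big]\sum_{j=0}^{L-1}\bbE\big[R^{2j-L+1}\big]\label{eq:radial}\\
&\le2\,\TV(P_Y,P_{Y_r})\,\frac{L}{\lambda_{L-1}},\label{eq:trace_upper}
\end{align}
where \eqref{eq:triangle} is the triangle inequality; \eqref{eq:radial} uses $\|v(1/Z)\|=R^{1-L}\|v(Z)\|$ and $\|v(Z)\|^2=\sum_{j<L}R^{2j}$; and \eqref{eq:trace_upper} follows from \eqref{eq:h_norm}, \eqref{eq:R}, and $|2j-L+1|\le L-1$.

Comparing \eqref{eq:trace_lower} with \eqref{eq:trace_upper} proves \eqref{eq:approx}. For \eqref{eq:approx_explicit}, take $L=4K$ and apply \eqref{eq:lambda_bound} with $d=4K-1\le n/2$.
\end{IEEEproof}

\section{Bounds on the Capacity}\label{sec:capacity}

Both bounds of this section come from the log-likelihood ratio
\begin{equation}\label{eq:Lambda}
\Lambda(x,y)=\log\frac{M_n(y)}{P_{Y|X}(y|x)}=y\log\frac{y}{nx}+(n-y)\log\frac{n-y}{n(1-x)}.
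\end{equation}
For the lower bound, we show that its posterior mean under $X_r$ is at most $\frac12$. For the upper bound, we show that its mean given $X=x$ is at least $\frac12\bbP[0<Y<n\,|\,X=x]$.

\begin{theorem}\label{thm:lb}
For every $n\ge1$, we have $I(X_r;Y_r)\ge\log s_n$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lb}.
\end{IEEEproof}

\begin{theorem}\label{thm:ub}
For every $n\ge1$, we have $C(n)\le\log(s_n+2)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ub}.
\end{IEEEproof}

Subtracting the two bounds gives, for every $n\ge1$,
\begin{equation}\label{eq:gap}
\Gap(n)\le\log\left(1+\frac{2}{s_n}\right)\le\frac{2}{s_n}.
\end{equation}

\section{Properties of Capacity-Achieving Distributions}\label{sec:support}

\subsection{Distance from the Beta-Binomial Output}

The next result is a variant of Tops{\o}e's stability inequality~\cite{Topsoe}. Its proof uses only that mixing $P_{X^\star}$ with $P_{X_r}$ cannot give a rate above capacity.

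\begin{prop}\label{prop:stability}
For every $n\ge1$, we have $\TV(P_{Y^\star},P_{Y_r})^2\le\Gap(n)$.
\end{prop}
\begin{IEEEproof}
The input $\frac12(P_{X^\star}+P_{X_r})$ has output $Q=\frac12(P_{Y^\star}+P_{Y_r})$. Computing its mutual information with \eqref{eq:golden}, we obtain
\begin{equation}
C(n)\ge\frac12\Big(C(n)+\kl{P_{Y^\star}}{Q}\Big)+\frac12\Big(I(X_r;Y_r)+\kl{P_{Y_r}}{Q}\Big),
\end{equation}
that is, $\Gap(n)\ge\kl{P_{Y^\star}}{Q}+\kl{P_{Y_r}}{Q}$. Both $P_{Y^\star}$ and $P_{Y_r}$ are at distance $\frac12\TV(P_{Y^\star},P_{Y_r})$ from $Q$. By Pinsker's inequality, each divergence is thus at least $\frac12\TV(P_{Y^\star},P_{Y_r})^2$.
\end{IEEEproof}

\subsection{Lower Bound on the Number of Mass Points}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $n\ge1$ and every CAID $P_{X^\star}$,
\begin{equation}\label{eq:main}
|\supp(P_{X^\star})|\ge\max\left\{2,\,\rme^{C(n)},\,\widetilde B(n)\right\},
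\end{equation}
where
\begin{align}
\widetilde B(n)&=\frac18\min\left\{\sqrt{n\log^+\left(\frac{1}{4\,\Gap(n)}\right)},\,n\right\}\\
&\ge\frac18\sqrt{\frac n2\log^+\left(\frac{n\pi}{128\,\rme}\right)}.\label{eq:main_explicit}
\end{align}
\end{theorem}
\begin{IEEEproof}
We may assume that $K=|\supp(P_{X^\star})|$ is finite. The entropy of $X^\star$ is at most $\log K$, and the uniform input on $\{0,1\}$ has rate $\log2$. Hence $\log2\le C(n)\le\log K$, which gives the first two bounds in \eqref{eq:main}.

If $K>n/8$, the third bound is immediate. Otherwise, Proposition~\ref{prop:stability} and \eqref{eq:approx_explicit} give
\begin{equation}
\Gap(n)\ge\TV(P_{Y^\star},P_{Y_r})^2\ge\frac14\,\rme^{-64K^2/n},
\end{equation}
and solving for $K$ yields $K\ge\widetilde B(n)$.

Finally, \eqref{eq:gap} gives $1/(4\,\Gap(n))\ge s_n/8=\sqrt{n\pi/(128\,\rme)}$. Since $\log^+(s_n/8)\le n$, this proves \eqref{eq:main_explicit}.
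\end{IEEEproof}

\begin{corollary}[{\cite[Thm.~8]{Favano}}]
The bound \eqref{eq:target} holds for every $n\ge1$, and \eqref{eq:B_explicit} holds for every $n\ge2$.
\end{corollary}
\begin{IEEEproof}
We use only $1\le\zeta_\star\le50$. The first inequality gives $B(n)\le\widetilde B(n)$, so \eqref{eq:target} follows from \eqref{eq:main}. For $n\ge2$ we have $s_n>1$, and \eqref{eq:gap} gives
\begin{equation}
4\zeta_\star\Gap(n)\log\frac{n\pi}{2\rme}\le\frac{800\log s_n}{s_n}\le800<3268,
\end{equation}
which implies \eqref{eq:B_explicit}.
\end{IEEEproof}

Two comments are in order.
\begin{itemize}
\item The two improvements have separate sources. The factor $\zeta_\star$ is removed by Theorem~\ref{thm:approx}. The order $\sqrt{n\log n}$ comes from \eqref{eq:gap}, which would give the same order if inserted into \eqref{eq:B}.
\item As in \cite{Favano}, the third term of \eqref{eq:main} matters only for very large $n$. For moderate $n$, the bound $\rme^{C(n)}\ge s_n$ is better than \eqref{eq:main_explicit}.
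\end{itemize}

\section{Conclusion}\label{sec:conclusion}

The support-size bound of \cite{Favano} follows from two inequalities for $\TV(P_{Y^\star},P_{Y_r})$: a lower bound that holds for every input with few mass points, and an upper bound given by Pinsker's inequality. Together with capacity bounds that differ by $O(n^{-1/2})$, they show that a CAID has $\Omega(\sqrt{n\log n})$ mass points.

We have not addressed the order $n^{2/3}$ predicted in \cite{Abbott}. The Gaussian result of \cite{Firdaus} suggests that reaching it will require local estimates for $P_{Y^\star}$ rather than a single global distance.

\appendices

\section{Proof of Proposition~\ref{prop:stirling}}\label{app:stirling}

Robbins' form of Stirling's formula~\cite{Robbins} states that $m!=\sqrt{2\pi m}\,(m/\rme)^m\rme^{\rho_m}$ for $m\ge1$, where $\frac{1}{12m+1}<\rho_m<\frac{1}{12m}$. In particular, $\rho_m$ is positive and decreasing. With $p_m=m^m\rme^{-m}/m!$, we have $M_n(y)=p_y\,p_{n-y}/p_n$. Moreover, $p_0=q_0=1$ and, for $m\ge1$,
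\begin{equation}
p_m=\frac{\rme^{-\rho_m}}{\sqrt{2\pi m}},\qquad q_m=\frac{\rme^{\rho_{2m}-2\rho_m}}{\sqrt{\pi m}}.
\end{equation}
Thus $p_m\ge q_m/\sqrt2$ for all $m\ge0$, and $1/p_n\ge\sqrt{2\pi n}$. In view of \eqref{eq:PYr}, this proves the first claim.

For $0<y<n$, the same formula gives $M_n(y)\le\sqrt{n/(2\pi y(n-y))}$. The second claim follows because $t\mapsto(t(n-t))^{-1/2}$ is convex, so that
\begin{equation}
\sum_{0<y<n}\frac{1}{\sqrt{y(n-y)}}\le\int_{1/2}^{n-1/2}\frac{\rmd t}{\sqrt{t(n-t)}}\le\pi.
\end{equation}

\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}

The digamma function $\psi=(\log\Gamma)'$ is concave, and for $t>0$ it satisfies $\int_t^{t+1}\psi(u)\,\rmd u=\log t$ and $\psi(t+1)=\psi(t)+1/t$. The trapezoid and midpoint rules therefore give
\begin{equation}\label{eq:digamma}
\psi(t+1)-\frac{1}{2t}\le\log t\le\psi\left(t+\tfrac12\right).
\end{equation}
Since the posterior is $\mathrm{Beta}(y+\frac12,n-y+\frac12)$, we have $\bbE[\log X_r\,|\,Y_r=y]=\psi(y+\frac12)-\psi(n+1)$. By \eqref{eq:digamma}, this is at least $\log\frac yn-\frac{1}{2n}$ when $y\ge1$. Hence, for every $y$,
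\begin{equation}
\bbE\left[y\log\frac{y}{nX_r}\,\middle|\,Y_r=y\right]\le\frac{y}{2n}.
\end{equation}
By symmetry, the second term of \eqref{eq:Lambda} contributes at most $\frac{n-y}{2n}$. Thus $\bbE[\Lambda(X_r,Y_r)]\le\frac12$, and Proposition~\ref{prop:stirling} yields
\begin{equation}
I(X_r;Y_r)=\bbE\left[\log\frac{M_n(Y_r)}{P_{Y_r}(Y_r)}\right]-\bbE[\Lambda(X_r,Y_r)]\ge\log\sqrt{\frac{n\pi}{2}}-\frac12=\log s_n.
\end{equation}

\section{Proof of Theorem~\ref{thm:ub}}\label{app:ub}

Fix $x\in[0,1]$ and let $Y\sim\mathrm{Bin}(n,x)$. We first show that
\begin{equation}\label{eq:half}
\bbE[\Lambda(x,Y)]\ge\frac12\,\bbP[0<Y<n].
\end{equation}
Both sides vanish for $x\in\{0,1\}$, so let $0<x<1$. Write $H_m=\sum_{k=1}^m\frac1k=\int_0^1\frac{1-(1-u)^m}{u}\,\rmd u$, and let $Y'\sim\mathrm{Bin}(n-1,x)$. From $\bbE[(1-u)^{Y'}]=(1-xu)^{n-1}$ and a change of variables,
\begin{equation}\label{eq:harmonic}
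\bbE[H_{n-1}-H_{Y'}]=\int_x^1\frac{1-(1-u)^{n-1}}{u}\,\rmd u\le\log\frac1x.
\end{equation}
For $1\le y\le n$, the trapezoid rule for the convex function $1/t$ on $[y,n]$ gives
\begin{equation}
\log\frac ny\le H_{n-1}-H_{y-1}-\frac{1}{2y}+\frac{1}{2n}.
\end{equation}
Multiply this by $y\,\bbP[Y=y]=nx\,\bbP[Y'=y-1]$, sum over $y\ge1$, and use \eqref{eq:harmonic}. After rearranging, we obtain
\begin{equation}
\bbE\left[Y\log\frac{Y}{nx}\right]\ge\frac{\bbP[Y>0]-x}{2}.
\end{equation}
Adding the same inequality for $n-Y\sim\mathrm{Bin}(n,1-x)$ proves \eqref{eq:half}.

Now let $w(y)=\rme^{-1/2}M_n(y)$ for $0<y<n$, and let $w(y)=M_n(y)=1$ for $y\in\{0,n\}$. By Proposition~\ref{prop:stirling}, the sum $S=\sum_yw(y)$ is at most $s_n+2$. For the pmf $Q=w/S$ and every $x$, \eqref{eq:half} gives
\begin{equation}
\kl{P_{Y|X}(\cdot|x)}{Q}=\log S+\frac12\,\bbP[0<Y<n]-\bbE[\Lambda(x,Y)]\le\log(s_n+2).
\end{equation}
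By \eqref{eq:golden}, every input therefore has mutual information at most $\log(s_n+2)$.

\end{document}
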